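\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ms}{M_\sharp}
\newcommand{\Mhat}{\widehat M}
\let\hat\widehat
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi

\begin{document}
\title[Duals of quantum semigroups]{Duals of quantum semigroups without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuznetsova's duality for quantum semigroups with involution. Its central theorem says that a representation which is non-degenerate on the absolutely continuous ideal has a unitary generator. We deduce this from the Krein--Milman theorem, with no direct integrals and no reduction to separable spaces. We then construct the dual and identify it, for locally compact quantum groups, with the universal dual. We also show that the original formula for the dual coinvolution, which always satisfies the required identities, can be multivalued.
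\end{abstract}

\maketitle

\section{Introduction}

The dual of a locally compact quantum group is built from its Haar weight \cite{kv,kv-vna}. Unitary representations make sense without any weight, and they lead to another dual, the universal one. This approach was developed by Kirchberg for Kac algebras (see \cite{enock}), by Kustermans \cite{kus} for locally compact quantum groups, by Ng \cite{ng} for Hopf $C^*$-algebras, and by So\l tan and Woronowicz \cite{sw} for multiplicative unitaries.

Kuznetsova \cite{qsi}, continuing \cite{haar}, defined such a dual for every von Neumann bialgebra $M$ with a densely defined coinvolution. The predual of $M$ contains a natural Banach $*$-algebra. Let $J$ be the intersection of the kernels of those of its irreducible representations which have no unitary generator. Outside a degenerate case, the dual is $\Mhat=C^*(J)^{**}$.

The irreducible representations of $J$ have unitary generators by construction. The main theorem behind the duality, \cite[Theorem 4.10]{qsi}, says that all non-degenerate ones do. The only proofs I know of are those of \cite{haar,qsi}. In \cite{qsi}, a contractive generator is first obtained from non-separable disintegration \cite{henrichs} and operator space duality. Separable invariant subspaces are then built by induction, using the standard form of $M$. On each of them, a second disintegration identifies the generator with a measurable field of unitaries.

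The present paper replaces all these steps by one observation. A matrix is unitary when certain sums $\sum b_i^*b_i$ equal $1$. The defect of such a sum is an upper semicontinuous affine function of a state, so it vanishes once it vanishes on pure states. This proves the theorem directly, and without assuming that the representation is bounded on $M_*$ (Theorem \ref{main}).

We also prove the two conclusions for which the theorem is needed. In Section \ref{sec-dual} we verify the axioms of a quantum semigroup with involution for $\Mhat$, which is \cite[Theorem 5.13]{qsi}. In Section \ref{sec-lcqg} we recover the duality of Kustermans, which is \cite[Theorem 7.1]{qsi}. No result of \cite{haar,qsi} is assumed.

One point needs a correction. Definition 5.6 of \cite{qsi} takes for granted that the formula for the dual coinvolution defines a map. It does for locally compact quantum groups and in the setting of \cite{haar}, but not always (Section \ref{sec-example}). We therefore prove the axioms for this formula as a linear relation. This gives \cite[Theorem 5.13]{qsi} in every case where its coinvolution is defined.

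The convexity argument is Bauer's maximum principle \cite{bauer}. Lemma \ref{sums}, which we prove in full, is also an elementary case of the faithfulness of the atomic representation on universally measurable elements \cite[Theorem 4.3.15]{pedersen}. What is new is its use in place of disintegration. A commutative precursor is the use of Dini's theorem for measure algebras in \cite[Section 4]{haar}, and we assemble a generator from its entries much as in \cite[Section 3]{haar}. Lemmas \ref{product} and \ref{ample} and Sections \ref{sec-dual} and \ref{sec-lcqg} follow the ideas of \cite{qsi} in a shorter form.

\section{Definitions and notations}\label{sec-defs}

The weak topology of a von Neumann algebra means its $\sigma$-weak topology, and $\otimes$ denotes the tensor product of von Neumann algebras or of Hilbert spaces. We use the leg numbering notation and write $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$.

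Representations of Banach $*$-algebras are $*$-representations on Hilbert spaces, and so are contractive. Recall that a non-degenerate representation $\pi$ of a closed $*$-ideal $I$ extends uniquely to the whole algebra, with values in $\pi(I)''$ \cite[11.1.12]{palmer}.

Let $M$ be a von Neumann algebra with a comultiplication, that is, a normal coassociative $*$-homomorphism $\Delta:M\to M\otimes M$, unital or not. Then $M_*$ is a Banach algebra with the product $\mu\nu=(\mu\otimes\nu)\Delta$. Put $\bar\mu(x)=\overline{\mu(x^*)}$, so that $\overline{\mu\nu}=\bar\mu\bar\nu$.

\begin{definition}[\cite{qsi}]
$M$ is a \emph{quantum semigroup with involution} if it is equipped with a linear map $S:D(S)\to M$, the \emph{coinvolution}, such that:
\begin{itemize}
\item[(S1)] $D(S)$ is weakly dense in $M$;
\item[(S2)] $D(S)$ is a subalgebra and $S$ is anti-multiplicative;
\item[(S3)] $x\mapsto x^\natural:=(Sx)^*$ maps $D(S)$ to itself, and $x^{\natural\natural}=x$;
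\item[(S4)] if $\mu,\nu\in M_*$ and $\mu\circ S$, $\nu\circ S$ have normal extensions $\mu',\nu'$, then $(\nu'\mu')(x)=(\mu\nu)(Sx)$ for $x\in D(S)$.
\end{itemize}
\end{definition}

Let $\Ms$, written $M_{**}$ in \cite{qsi}, be the set of those $\mu\in M_*$ for which there is $\mu^*\in M_*$ with
\[
\mu^*(x)=\overline{\mu(x^\natural)},\qquad x\in D(S).
\]
By (S1) and (S3), $\mu\mapsto\mu^*$ is a well defined closed conjugate-linear involution of $\Ms$. Axiom (S4) says exactly that $\Ms$ is a subalgebra and $(\mu\nu)^*=\nu^*\mu^*$. Thus $\Ms$ is a Banach $*$-algebra with the norm $\max(\|\mu\|,\|\mu^*\|)$.

For $a,a'\in M$, write $a\sim a'$ if $\mu^*(a)=\overline{\mu(a')}$ for all $\mu\in\Ms$. In particular, $x\sim x^\natural$ for $x\in D(S)$.

\begin{lm}\label{product}
If $a\sim a'$ and $b\sim b'$, then $ab\sim a'b'$.
\end{lm}
\begin{proof}
Let $\mu\in\Ms$ and $x\in D(S)$. Since $\natural$ is multiplicative, $\mu(\,\cdot\,x^\natural)$ lies in $\Ms$ and has adjoint $\mu^*(\,\cdot\,x)$. Testing $a\sim a'$ on this functional gives $\mu^*(ax)=\overline{\mu(a'x^\natural)}$. As $x$ is arbitrary, $\mu(a'\,\cdot\,)$ lies in $\Ms$ and has adjoint $\mu^*(a\,\cdot\,)$. Testing $b\sim b'$ on it gives $\mu^*(ab)=\overline{\mu(a'b')}$.
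\end{proof}

The annihilator $\Ms^\perp=\{a:a\sim0\}$ is a weakly closed two-sided ideal, by the lemma and (S1). Put $M_r=M/\Ms^\perp$; its predual is the closure of $\Ms$ in $M_*$. The comultiplication passes to $M_r$ because $\Ms$ is a subalgebra. The coinvolution passes to $M_r$ because $x\in D(S)\cap\Ms^\perp$ implies $x^\natural\in\Ms^\perp$. Clearly $(M_r)_\sharp=\Ms$, with the same product and involution. Hence $M_r$ is a quantum semigroup with involution, and $(M_r)_\sharp$ is dense in its predual.

The dual of $M$ is by definition the dual of $M_r$. \emph{In Sections \ref{sec-ideal} and \ref{sec-dual} we therefore replace $M$ by $M_r$, so that $\Ms$ is dense in $M_*$.}

\section{The absolutely continuous ideal}\label{sec-ideal}

\begin{definition}[\cite{qsi}]
A representation $\pi$ of $\Ms$ on $H$ is \emph{unitary} if there is a unitary $U\in B(H)\otimes M$, its \emph{generator}, such that $\pi(\mu)=(\id\otimes\mu)U$ for $\mu\in\Ms$. The \emph{absolutely continuous ideal} $J\subset\Ms$ is the intersection of the kernels of all irreducible representations which are not unitary, the empty intersection being $\Ms$.
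\end{definition}

By density the generator is unique, and the same formula extends $\pi$ to a completely contractive homomorphism on $M_*$. Multiplicativity of $\mu\mapsto(\id\otimes\mu)U$ is equivalent to $(\id\otimes\Delta)U=U_{12}U_{13}$.

Below, irreducible representations of a $C^*$-algebra are extended to its multiplier algebra without change of notation.

\begin{lm}\label{sums}
Let $A\subset B(H)$ be a non-degenerate $C^*$-algebra and let $(b_i)$ be a family of multipliers of $A$. If $\sum_i\sigma(b_i^*b_i)=1$ weakly for every irreducible representation $\sigma$ of $A$, then $\sum_i b_i^*b_i=1$ weakly in $B(H)$.
\end{lm}
\begin{proof}
Fix $a\in A$. For a finite set $F$ of indices put
\[
c_F=a^*\Big(1-\sum_{i\in F}b_i^*b_i\Big)a\in A .
\]
By assumption, $\phi(c_F)$ decreases to $0$ for every pure state $\phi$. In particular $c_F\ge0$.

Let $Q$ be the weak$^*$ compact convex set of positive functionals on $A$ of norm at most $1$. The function $f(\phi)=\lim_F\phi(c_F)=\inf_F\phi(c_F)$ on $Q$ is non-negative, affine and upper semicontinuous. So it attains its maximum on a non-empty closed face, which by the Krein--Milman theorem contains an extreme point of $Q$. The extreme points are $0$ and the pure states. Hence $f=0$.

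On vector functionals this reads $\sum_i\|b_iah\|^2=\|ah\|^2$ for $h\in H$. The vectors $ah$ are dense in $H$, so the partial sums of $\sum b_i^*b_i$ are bounded by $1$ and increase to $1$.
\end{proof}

\begin{tm}\label{main}
Every representation $\pi:\Ms\to B(H)$ which is non-degenerate on $J$ is unitary.
\end{tm}
\begin{proof}
Let $A$ be the norm closure of $\pi(J)$. Since $J$ is an ideal, $\pi(\Ms)$ consists of multipliers of $A$. For every irreducible representation $\sigma$ of $A$, the representation $\sigma\pi$ is irreducible and does not vanish on $J$. By the definition of $J$, it has a unitary generator $U_\sigma$. The direct sum of the $\sigma$ is faithful on multipliers, so
\[
\|\pi(\mu)\|=\sup_\sigma\|\sigma\pi(\mu)\|\le\|\mu\|_{M_*}.
\]
Thus $\pi$ extends continuously to $M_*$, still with values in the multipliers of $A$ and with $\sigma\pi(\mu)=(\id\otimes\mu)U_\sigma$.

Let $M$ act on a Hilbert space $K$ with an orthonormal basis $(e_i)$. For $h\in H$ and $\xi\in K$, consider the series
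\begin{equation}\label{U}
U(h\otimes\xi)=\sum_i\pi(\omega_{\xi,e_i})h\otimes e_i,\qquad
U'(h\otimes\xi)=\sum_i\pi(\omega_{e_i,\xi})^*h\otimes e_i .
\end{equation}
With $\sigma\pi$ in place of $\pi$, these formulas describe the isometries $U_\sigma$ and $U_\sigma^*$. So for a unit vector $\xi$, Lemma \ref{sums} applies both to $b_i=\pi(\omega_{\xi,e_i})$ and to $b_i=\pi(\omega_{e_i,\xi})^*$. It shows that both series in \eqref{U} converge to vectors of norm $\|h\|\,\|\xi\|$. They are bilinear in $(h,\xi)$, so by polarization in $h$ and then in $\xi$ they define isometries $U,U'$ of $H\otimes K$. Moreover,
\begin{equation}\label{coeff}
\langle U(h\otimes\xi),k\otimes\eta\rangle
=\langle\pi(\omega_{\xi,\eta})h,k\rangle
=\langle h\otimes\xi,U'(k\otimes\eta)\rangle .
\end{equation}
Hence $U'=U^*$, and $U$ is unitary.

For $y\in M'$ we have $\omega_{y\xi,\eta}=\omega_{\xi,y^*\eta}$ on $M$. By \eqref{coeff}, $U$ commutes with $1\otimes M'$, that is, $U\in B(H)\otimes M$. The functionals $\omega_{\xi,\eta}$ span a dense subspace of $M_*$, so \eqref{coeff} also shows that $U$ generates $\pi$.
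\end{proof}

The converse needs a non-degeneracy condition. Call a $*$-ideal $I\subset\Ms$ \emph{ample} if $I^\perp$ is contained in a proper weakly closed ideal of $M$.

\begin{lm}\label{ample}
A unitary representation $\pi$ is non-degenerate on every ample ideal $I$.
\end{lm}
\begin{proof}
Suppose that $\pi(I)h=0$ for a unit vector $h$. Let $U$ be the generator of $\pi$ and $(f_j)$ an orthonormal basis of its space. The elements $u_j=(\omega_{h,f_j}\otimes\id)U$ lie in $I^\perp$, while $\sum_ju_j^*u_j=(\omega_{h,h}\otimes\id)(U^*U)=1$. So $I$ is not ample.
\end{proof}

\begin{definition}[\cite{qsi}]
Put $M^0=J$ if $J$ is ample, and $M^0=\{0\}$ otherwise. The \emph{dual} of $M$ is $\Mhat=C^*(M^0)^{**}$, where $C^*$ denotes the enveloping $C^*$-algebra. The canonical map $M^0\to\Mhat$ extends uniquely to a representation $\Phi:\Ms\to\Mhat$.
\end{definition}

Since $M^0\subset J$, Theorem \ref{main} applies to every representation which is non-degenerate on $M^0$. This is the form in which it is stated in \cite{qsi}.

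\begin{cor}\label{universal}
Let $J$ be ample. Then $\Phi$ has a unitary generator $V\in\Mhat\otimes M$. The unitary representations of $\Ms$ are exactly the maps $\tilde\pi\Phi$, where $\tilde\pi$ is a normal unital representation of $\Mhat$.
\end{cor}
\begin{proof}
Theorem \ref{main} gives $V$. Its slices $\Phi(\mu)$ commute with $\Mhat'$, so $V\in\Mhat\otimes M$. Then $(\tilde\pi\otimes\id)V$ generates $\tilde\pi\Phi$. Conversely, a unitary representation is non-degenerate on $J$ by Lemma \ref{ample}. It therefore agrees with some $\tilde\pi\Phi$ on $J$, and hence on $\Ms$.
\end{proof}

\section{The dual bialgebra}\label{sec-dual}

If $J$ is not ample, then $\Mhat=\{0\}$ and there is nothing to construct. So let $J$ be ample, and put
\[
\Phi(\mu)=(\id\otimes\mu)V,\qquad \hat\Phi(u)=(u\otimes\id)V
\qquad(\mu\in M_*,\ u\in\Mhat_*).
\]
The dual coinvolution of \cite{qsi} is given on $D(\hat S)=\Phi(M_*)$ by
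\begin{equation}\label{Shat}
\hat S\,\Phi(\mu)=(\id\otimes\mu)(V^*)=\Phi(\bar\mu)^* .
\end{equation}
In general this is a linear relation. It is a map precisely when
\begin{equation}\label{single}
\Phi(\mu)=0\ \Longrightarrow\ \Phi(\bar\mu)=0\qquad(\mu\in M_*).
\end{equation}
For a linear relation $S$, we read the identities of Section \ref{sec-defs} as holding for every value of $Sx$. For instance, $\mu'$ extends $\mu\circ S$ if $\mu'(x)=\mu(y)$ for all $(x,y)$ in the graph of $S$.

\begin{tm}\label{dual}
There is a unique comultiplication $\hat\Delta$ on $\Mhat$ with $(\hat\Delta\otimes\id)V=V_{13}V_{23}$. It is unital, and $\hat S$ satisfies {\rm(S1)--(S4)}. In particular, $\Mhat$ is a quantum semigroup with involution whenever \eqref{Shat} defines a map.
\end{tm}
\begin{proof}
Put $\rho(\mu)=(\id\otimes\id\otimes\mu)(V_{13}V_{23})$. This map is multiplicative, because
\[
(\id\otimes\id\otimes\Delta)(V_{13}V_{23})=V_{13}V_{14}V_{23}V_{24}=(V_{13}V_{23})(V_{14}V_{24}).
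\]
The fact that $\Phi$ preserves the involution of $\Ms$ means that $\hat\Phi(u)\sim\hat\Phi(\bar u)$ for all $u\in\Mhat_*$. By Lemma \ref{product}, for $\mu\in\Ms$ and $u,v\in\Mhat_*$,
\[
(u\otimes v)\big(\rho(\mu^*)\big)=\mu^*\big(\hat\Phi(u)\hat\Phi(v)\big)
=\overline{\mu\big(\hat\Phi(\bar u)\hat\Phi(\bar v)\big)}
=(u\otimes v)\big(\rho(\mu)^*\big).
\]
So $\rho$ is a unitary representation. By Corollary \ref{universal}, $\rho=\hat\Delta\Phi$ for a normal unital $*$-homomorphism $\hat\Delta$. Since $\Phi(\Ms)$ is weakly dense, $\hat\Delta$ is unique and takes values in $\Mhat\otimes\Mhat$. It is coassociative, because both of its iterates, applied to the first leg of $V$, give $V_{14}V_{24}V_{34}$.

Formula \eqref{Shat} says that $\Phi(\mu)^\natural=\Phi(\bar\mu)$. This gives (S1)--(S3), since $\Phi$ is a homomorphism with weakly dense range and $\mu\mapsto\bar\mu$ is multiplicative and of order two. For (S4), let $u',v'$ be normal extensions of $u\circ\hat S$ and $v\circ\hat S$. Then $\hat\Phi(u')=(u\otimes\id)(V^*)$, and likewise for $v'$. Hence for every $\mu\in M_*$,
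\begin{align*}
(v'u')\big(\Phi(\mu)\big)&=\mu\big(\hat\Phi(v')\hat\Phi(u')\big)
=(u\otimes v\otimes\mu)(V_{23}^*V_{13}^*)\\
&=(u\otimes v\otimes\mu)\big((\hat\Delta\otimes\id)(V^*)\big)
=(uv)\big(\Phi(\bar\mu)^*\big).\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{closed}
None of the proofs above uses that $S$ is single-valued. So if coinvolutions are allowed to be linear relations, the resulting class is closed under duality with no condition at all. The coinvolution of $M_r$ is single-valued in any case, by the argument of Section \ref{sec-defs}. In particular, $(\Mhat)_r$ is always a quantum semigroup with involution in the original sense, and all iterated duals exist.
\end{rem}

\begin{rem}
Condition \eqref{single} holds if $S$ is a $*$-anti-automorphism of $M$, as in \cite{haar}. Indeed, let $\Mhat\subset B(H)$ and let $\top$ be a transposition of $B(H)$. Then $\mu\mapsto\Phi(\mu\circ S)^\top$ is a representation with the unitary generator $(\top\otimes S)V$, so it factors through $\Phi$. It remains to note that $\Phi(\mu\circ S)=\Phi(\bar\mu)^*$.
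\end{rem}

\section{Locally compact quantum groups}\label{sec-lcqg}

Let $\G$ be a locally compact quantum group, $N=L^\infty(\G)$ and $B=C_0^u(\G)$. Hats on $N$ and $B$ will denote the same objects for the dual quantum group $\hat\G$. To agree with Theorem \ref{dual}, we give $\hat\G$ the comultiplication opposite to that of \cite{kv}. We use the following standard description of these objects \cite{kv,kv-vna,kus}; see also the summary in \cite[Section 1.1]{rv}.

\begin{itemize}
\item[(K1)] The reducing map extends to a normal surjective $*$-homomorphism $B^{**}\to N$. Its preadjoint identifies the algebra $N_*$ with a closed two-sided ideal of $B^*$ (see \cite[Proposition 8.3]{daws}).
\item[(K2)] There is a unitary $\W\in\hat B^{**}\otimes B^{**}$ with $(\id\otimes\Delta)\W=\W_{12}\W_{13}$ and $(\hat\Delta\otimes\id)\W=\W_{13}\W_{23}$. Thus $\Psi(\mu)=(\id\otimes\mu)\W$ defines a homomorphism $B^*\to\hat B^{**}$.
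\item[(K3)] The antipodes of $N$ and $B$ satisfy (S1)--(S3) in $N$ and $B^{**}$. The elements $(\omega\otimes\id)\W$, $\omega\in\hat N_*$, form a core for the antipode of $B$, which sends them to $(\omega\otimes\id)(\W^*)$. The same holds for their images in $N$, in the $\sigma$-strong$^*$ topology.
\item[(K4)] $N_\sharp$ is a dense subalgebra of $N_*$, and $\Psi|_{N_\sharp}$ is a $*$-homomorphism which identifies $C^*(N_\sharp)$ with $\hat B$.
\end{itemize}

The same statements hold with $\G$ and $\hat\G$, and the legs of $\W$, interchanged. In the notation of \cite{kus}, $\W$ is the flip of the universal corepresentation $\mathcal U$. Our change of convention inverts the antipode of $\hat\G$, and $\omega\mapsto\bar\omega$ is a conjugate-linear $*$-anti-isomorphism between the two versions of $\hat N_\sharp$. Note that $\Psi$ is injective, since the core in (K3) is dense in $B$.

\begin{lm}\label{lift}
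$B^{**}$ is a quantum semigroup with involution, and $N_\sharp$ is a closed $*$-ideal of $(B^{**})_\sharp$. For $\mu,\nu\in B^*$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu\in(B^{**})_\sharp$ and $\mu^*=\nu$;
\item[(b)] $\omega(\Psi(\nu))=\omega(\Psi(\mu)^*)$ for all $\omega\in\hat N_*$;
\item[(c)] $\Psi(\nu)=\Psi(\mu)^*$.
\end{itemize}
\end{lm}
\begin{proof}
Condition (b) is the definition of $\mu^*=\nu$, tested on the core in (K3). So (a) and (b) are equivalent, and for $\mu,\nu\in N_*$ the same condition describes the involution of $N_\sharp$. Now (b) says that $\mu$ and $\nu$ have mutually adjoint images under the homomorphism $B^*\to\hat B^{**}\to\hat N$. This gives (S4), and by (K1) $N_\sharp$ is a closed $*$-ideal.

Clearly (c) implies (b). If (a) holds and $\theta\in N_\sharp$, then $\theta\mu\in N_\sharp$, and (K4) gives
\[
\Psi(\nu)\Psi(\theta)^*=\Psi\big((\theta\mu)^*\big)=\Psi(\theta\mu)^*=\Psi(\mu)^*\Psi(\theta)^* .
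\]
As $\Psi(N_\sharp)$ is weakly dense in $\hat B^{**}$, (c) follows.
\end{proof}

Two coinvolutions which define the same $*$-algebra $\Ms$ lead to the same dual, and by the Hahn--Banach theorem their graphs have the same weak closure. We do not distinguish between them.

\begin{tm}\label{lcqg}
Let $M$ be $L^\infty(\G)$ or $C_0^u(\G)^{**}$. Then \eqref{single} holds, $C^*(M^0)=C_0^u(\hat\G)$, and
\[
\Mhat=C_0^u(\hat\G)^{**},\qquad \hat{\Mhat}=C_0^u(\G)^{**}
\]
as quantum semigroups with involution. In particular, the third dual of $M$ equals the first.
\end{tm}
\begin{proof}
In both cases $I=N_\sharp$ is a closed $*$-ideal of $\Ms$, and $N_*\subset(M_r)_*\subset B^*$. The annihilator of $I$ in $M_r$ is the kernel of $M_r\to N$, so $I$ is ample. By Lemma \ref{lift}, $\Psi$ is a representation of $\Ms$. It is unitary, its generator being the image of $\W$ in $\hat B^{**}\otimes M_r$.

By (K4) and uniqueness of extensions, a representation of $\Ms$ which is non-degenerate on $I$ has the form $\alpha\Psi$, with $\alpha$ a normal unital representation of $\hat B^{**}$. It is therefore unitary. So the non-unitary irreducible representations vanish on $I$. Hence $I\subset J$, and $J$ is ample.

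Now Corollary \ref{universal} gives $\Psi=\beta\Phi$ with $\beta$ normal. By Lemma \ref{ample}, $\Phi$ is non-degenerate on $I$, so also $\Phi=\alpha\Psi$. Since $\Phi$ and $\Psi$ have weakly dense ranges, $\alpha$ and $\beta$ are mutually inverse. We may thus identify $\Mhat$ with $\hat B^{**}$ and $\Phi$ with $\Psi$. The closure $\hat B$ of $\Phi(I)$ is an ideal of $C^*(J)$. By Lemma \ref{ample} no irreducible representation of $C^*(J)$ vanishes on it, so $\hat B=C^*(J)$.

The comultiplications agree by (K2), and \eqref{single} holds because $\Psi$ is injective. For $u,v\in\hat B^*$, the equality $u^*=v$ with respect to $\hat S$ means that
\[
\mu\big((v\otimes\id)\W\big)=\mu\big(((u\otimes\id)\W)^*\big)\qquad\text{for all }\mu\in(M_r)_* .
\]
This condition lies between (b) and (c) of Lemma \ref{lift} for $\hat\G$. So $\hat S$ and the antipode of $\hat B$ define the same $*$-algebra. This identifies $\Mhat$. The remaining assertions follow by interchanging $\G$ and $\hat\G$.
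\end{proof}

\section{An example}\label{sec-example}

This section is not used above. It shows that the proviso in the last sentence of Theorem \ref{dual} cannot be removed.

\begin{prop}
There is a commutative quantum semigroup with involution $M$ such that $\Ms$ is dense in $M_*$, $M^0=\Ms$, and \eqref{single} fails.
\end{prop}
\begin{proof}
For $f\in L^1(\R)$ put $\hat f(t)=\int f(s)e^{its}ds$ and $\tilde f(s)=\overline{f(-s)}$. The Hardy space $H^1=\{h:\hat h=0\text{ on }[0,\infty)\}$ is a closed $*$-ideal of $L^1(\R)$, with annihilator $H^\infty$. A non-zero function in $H^1$ or $H^\infty$ cannot vanish on a half-line \cite[Chapter II]{garnett}.

\emph{The semigroup.} Let $Y$ be the semigroup with generators $a,b$ and relations $a^2=a$, $b^2=b$, with the involution $a^*=b$. Its elements are the non-empty alternating words. Let $r(y)$ be the length of $y$ minus one, so that $r(y^*)=r(y)$ and $r(yz)\ge r(y)+r(z)$. Then
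\[
X=\{(s,y)\in\R\times Y:\ s\ge-r(y)\}
\]
is a subsemigroup of $\R\times Y$. Put $M=L^\infty(X)$, for the product of Lebesgue and counting measures, with the comultiplication given by the product of $X$.

Let $e_{t,y}(s,z)$ equal $e^{its}$ if $z=y$ and $0$ otherwise. These functions are linearly independent. Define
\[
D(S)=\operatorname{span}\{e_{t,y}:t\ge0,\ y\in Y\},\qquad Se_{t,y}=e_{-t,y^*}.
\]
Then $e_{t,y}^\natural=e_{t,y^*}$, and (S2), (S3) are clear. Axiom (S1) follows from the uniqueness property of $H^1$.

\emph{The algebra $\Ms$.} Let $E=\{(f,g)\in L^1(\R)^2:f-g\in H^1\}$, with coordinatewise convolution, the maximum norm, and the involution $(f,g)^*=(\tilde g,\tilde f)$. Let $E_n$ consist of the pairs in $E$ with $f$ supported in $[-n,\infty)$ and $g$ in $(-\infty,n]$. These subspaces increase, $E_n^*=E_n$, and $E_nE_m\subset E_{n+m}$.

By definition, $\mu=\sum_y f_y\delta_y\in L^1(X)$ has adjoint $\sum_y\tilde g_y\delta_{y^*}\in L^1(X)$ exactly when $(f_y,g_y)\in E_{r(y)}$ for all $y$. Thus $\Ms$ is the $*$-subalgebra of $\ell^1(Y,E)$ formed by the sums $\sum\xi_y\delta_y$ with $\xi_y\in E_{r(y)}$. This proves (S4).

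For $h\in H^1$ we have
\begin{equation}\label{cut}
\big(h1_{[-n,\infty)},\,-h1_{(-\infty,-n)}\big)\in E_n .
\end{equation}
By the uniqueness property of $H^\infty$, the first coordinates of these pairs are dense in $L^1[-n,\infty)$. So $\Ms$ is dense in $M_*$. As $n\to\infty$, the pair \eqref{cut} tends to $(h,0)$. Since $\bigcup E_n$ also contains $(f,f)$ for compactly supported $f$, it is dense in $E$.

\emph{Its representations.} Let $\pi$ be an irreducible representation of $\Ms$. Extend it to the Banach $*$-algebra $\Ms\oplus\ell^1(Y)$, in which $\Ms$ is an ideal. The contractive idempotent $p=\pi(\delta_a)$ is self-adjoint, so also $\pi(\delta_b)=p$. Every word satisfies $ay=y$ or $by=y$, so $p=1$. Any two words are subwords of a third, and it follows that $\sigma(\xi)=\pi(\xi\delta_y)$ does not depend on the choice of $y$ with $\xi\in E_{r(y)}$.

By continuity, $\sigma$ extends to an irreducible representation of the commutative algebra $E$, that is, to a $*$-character. For $h\in H^1$ we have $(h,0)^*(h,0)=0$, so $\sigma$ vanishes on $H^1\times H^1$. Hence $\sigma(f,g)=\sigma(f,f)$ is given by a character of $L^1(\R)$ vanishing on $H^1$, and equals $\hat f(t)$ for some $t\ge0$. Therefore $\pi$ is one of the maps
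\[
\chi_t(\mu)=\sum_y\hat f_y(t),\qquad t\ge0 .
\]
Conversely, each $\chi_t$ is a representation of $\Ms$, with the unitary generator $(s,y)\mapsto e^{its}$. Consequently $M^0=J=\Ms$, and $\|\Phi(\mu)\|=\sup_{t\ge0}|\chi_t(\mu)|$ on $\Ms$, hence on $M_*$.

Finally, take $0\ne h\in H^1$. Since $r$ is unbounded, we can cut $h$ into pieces to obtain $\mu=\sum f_y\delta_y\in L^1(X)$ with $\sum f_y=h$. Then $\Phi(\mu)=0$. But $\chi_t(\bar\mu)=\overline{\hat h(-t)}$ is non-zero for some $t>0$, so $\Phi(\bar\mu)\ne0$.
\end{proof}

\end{document}
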